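\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{{\restriction}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\sub}[1]{\bigskip\noindent\textsf{#1}}
\newcommand{\thm}[1]{\medskip\noindent\textsc{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$}

\title{A model without Gross spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gross space is a symmetric bilinear space $E$ of uncountable dimension in which $\dim U^\perp<\dim E$ for every infinite-dimensional subspace $U$. We prove that it is consistent with $ZFC$ that there is no Gross space, of any dimension, over any finite or countable field. This answers a question of Shelah and Spinas; the result was previously known for finite fields. No large cardinals are used. The continuum is $\omega_3$ in our model, which is the least possible value.
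\end{abstract}

\section*{Introduction}

\textit{History and motivation.} Let $\KK$ be a finite or countable field, $E$ a $\KK$-vector space of uncountable dimension, and $\Phi$ a symmetric bilinear form on $E$. One calls $(E,\Phi)$ a \textit{Gross space} if $\dim U^\perp<\dim E$ for all infinite-dimensional $U\leq E$. Baur and Gross [BG] built such spaces from $CH$, and Baumgartner and Spinas [BSp] showed that their existence in dimension $\omega_1$ is independent of $ZFC$. It is much harder to exclude all dimensions at once.

For finite fields this was achieved by Shelah and Spinas [ShSp, \S 3]. Brendle [Br 1] explained the difference between finite and infinite fields by means of linear prediction. A Gross space whose dimension has uncountable cofinality gives rise to a generalized Luzin subgroup of $\KK^\omega$ [Br 1, 4.5]. By his dichotomy theorem [Br 1, Theorem D], it is consistent that there are no such groups over finite fields, whereas over countably infinite fields they exist in $ZFC$. So this route is closed for infinite fields, and the following was left open ([Br 1, 4.7], [ShSp, \S 3]).

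\medskip
\noindent\textit{The Gross space problem. Is it consistent that there is no Gross space over any finite or countable field?}

\medskip
\noindent The preprint version of [ShSp] reports that Shelah believed he had such a model and that it had not been written up. We have found no account of that construction. The known results for infinite fields point the other way. There is a Gross space over each of them if $\mathbf b=\omega_1$ [ShSp, \S 2], and Brendle [Br 2] later obtained one over any countable field from $2^\omega=\omega_2$. A model for the problem must therefore satisfy $2^\omega\geq\omega_3$.

\bigskip
\textit{Results.} We solve the problem with the least possible value of the continuum.

\thm{Theorem A.} \textit{If $ZFC$ is consistent, then so is $ZFC+2^\omega=\omega_3+{}$``there is no Gross space over any finite or countable field''.}

\medskip
\noindent Thus the consequence for Gross spaces of the finite half of the dichotomy theorem extends to all countable fields. It also follows that the existence of a generalized Luzin group does not provably yield a Gross space, in contrast to the equivalence between Luzin groups and strong Gross spaces [Br 1, Theorem E].

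Theorem A is the case $\kappa=\omega_2$ of the next result, which also gives models with arbitrarily large continuum.

\thm{Theorem B.} \textit{Assume $GCH$, and let $\kappa$ be a regular uncountable cardinal with $\nu^\omega<\kappa$ for all $\nu<\kappa$. There is a cofinality-preserving extension in which $2^\omega=\kappa^+$ and the following hold.}
\begin{itemize}
\item[(a)] \textit{Given fewer than $\kappa$ functions in $\omega^\omega$, there are an infinite $D\subseteq\omega$ and sets $a_m\in[\omega]^{\leq m}$ such that each of these functions $f$ satisfies $f(m)\in a_m$ for almost all $m\in D$.}
\item[(b)] \textit{Given uncountable sets $H_\beta\subseteq\omega_1$ $(\beta<\kappa)$, some infinite set is contained in $H_\beta$ for $\kappa$ many $\beta$.}
\item[(c)] \textit{There is a family of $\kappa$ countably infinite subsets of $\kappa$ such that every $H\in[\kappa]^\kappa$ contains a member of the family.}
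\end{itemize}
\textit{In this extension there is no Gross space over any finite or countable field.}

\medskip
\noindent The three statements exclude the dimensions below $\kappa$, equal to $\kappa$, and equal to $\kappa^+$, respectively (\S 1). We obtain them by a single Mathias forcing over a model containing a special tower (\S 2). This model is constructed in \S\S 3--5.

Several ingredients have earlier sources. By Brendle and Shelah [BrSh, Theorem B and 2.5], statement (a) says that the Specker--Eda number is at least $\kappa$. Statement (c) is a stick principle; see [FSS], and [Br 2] for the connection between such principles and the Gross space problem. The ordering modulo finite changes in \S 3 is inspired by the pseudo-products of Fuchino, Shelah and Soukup [FSS]. The argument in 2.4 adapts Roitman's idea [Ro] for preserving $MA(\sigma\text{-centered})$ under Cohen forcing. Positive families of finite sets are a standard tool for Mathias forcing with filters ([Ca], [HM]).

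\bigskip
\textit{Notation.} We follow [Ku] for forcing. Names are written $\breve f,\breve H,\dots$ ``Almost all'' means ``all but finitely many'', and $A\subseteq^*B$ means that $A\setminus B$ is finite. A family has the \textit{strong finite intersection property} if every finite subfamily has infinite intersection. We put $\Sigma:=[\omega]^{<\omega}$ and identify $k\in\omega$ with $\{0,\dots,k-1\}$. Throughout, $\kappa$ is as in Theorem B, $\lambda:=\kappa^+$, and $V_0$ is the ground model of $GCH$. Note that $\kappa\geq\omega_2$.

\section*{\S 1. Large orthogonal complements}

\textsf{1.1.} We first prove the last sentence of Theorem B.

\thm{Proposition.} \textit{If $2^\omega=\kappa^+$ and {\rm (a)}, {\rm (b)}, {\rm (c)} hold, then there is no Gross space over any finite or countable field.}

\pf Let $(E,\Phi)$ have a basis $\langle e_\alpha;\ \alpha<\nu\rangle$ with $\nu>\omega$, and put $h_\beta(\alpha):=\Phi(e_\alpha,e_\beta)$. We find an infinite-dimensional $U$ with $\dim U^\perp=\nu$.

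\textit{Case 1: $\nu<\kappa$.} Take disjoint sets $I_m\subseteq\omega$ with $|I_m|=m+1$. Each $\KK^{I_m}$ is at most countable. So (a) gives an infinite $D$ and sets $a_m\subseteq\KK^{I_m}$ of size at most $m$ such that, for each $\beta$, we have $h_\beta\re I_m\in a_m$ for almost all $m\in D$. For $m\in D$ choose a non-zero vector $y_m=\sum_{i\in I_m}c_ie_i$ with $\sum_{i\in I_m}c_ib(i)=0$ for all $b\in a_m$. Let $U$ be the span of the $y_m$. The linear map $x\mapsto\langle\Phi(y_m,x);\ m\in D\rangle$ has kernel $U^\perp$, and its values are finitely supported sequences. Its range is therefore countable, and $\dim U^\perp=\nu$.

\textit{Case 2: $\nu=\kappa$ or $\nu=\kappa^+$.} Each $h_\beta$ is constant on an uncountable subset of $\omega_1$, and also on a subset of $\kappa$ of size $\kappa$. Use (b) if $\nu=\kappa$, and (c) with the pigeonhole principle if $\nu=\kappa^+$. Either way we get an infinite set $A$ on which $h_\beta$ is constant for $\nu$ many $\beta$. For these $\beta$, the vector $e_\beta$ is orthogonal to the span $U$ of $\{e_\alpha-e_{\alpha'};\ \alpha,\alpha'\in A\}$.

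\textit{Case 3: $\nu>2^\omega$.} Let $U$ be the span of the $e_n$, $n\in\omega$. Then $E/U^\perp$ embeds into $\KK^\omega$, so $\dim U^\perp=\nu$. \eop

\section*{\S 2. Mathias forcing with a tower}

\textsf{2.1.} Let $\cF$ be a proper filter on $\omega$ containing the cofinite sets. A set $\mathcal S\subseteq\Sigma$ is \textit{positive} if every $F\in\cF$ has a subset belonging to $\mathcal S$. The following is proved in \S\S 3--5.

\thm{Theorem.} \textit{There is a cofinality-preserving extension $V_1$ of $V_0$ which satisfies $2^\omega=\lambda=\lambda^\omega$ and statement {\rm (b)}, and contains a filter $\cF$ with the following properties.}
\begin{itemize}
\item[(F1)] \textit{For any $\kappa$ members of $\cF$, some $Z\in\cF$ is almost contained in all of them.}
\item[(F2)] \textit{There is a set $\mathcal T$ of $\kappa$ injections $\omega\to\kappa$ such that for every $H\in[\kappa]^\kappa$ there is $t\in\mathcal T$ with $t^{-1}[H]\in\cF$.}
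\item[(F3)] \textit{Let $J$ be countably infinite. Let $\cY$ be a family of fewer than $\kappa$ subsets of $J$ which contains the cofinite sets and is closed under finite intersections. Let $\varphi_i$ $(i\in\omega)$ be partial functions from $J$ to $\Sigma$ such that $\varphi_i[Y]$ is positive for all $i$ and all $Y\in\cY$. Then there is $B\subseteq J$ such that $B\subseteq^*Y$ for all $Y\in\cY$, and $\varphi_i[B]$ is positive for all $i$.}
\end{itemize}

\sub{2.2.} In the rest of this section we deduce Theorem B. Work in $V_1$, and let $\MM$ be Mathias forcing with $\cF$. Its conditions are the pairs $(z,F)\in\Sigma\times\cF$ with $z\subseteq\min F$, and $(z',F')\leq(z,F)$ iff $z\subseteq z'$, $F'\subseteq F$ and $z'\setminus z\subseteq F$. This forcing is $\sigma$-centered and has size $\lambda$, so it preserves cofinalities and $2^\omega=\lambda$. It adds an infinite set $A$ which is almost contained in every member of $\cF$.

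\thm{Lemma.} \textit{Let $\nu\in\{\omega_1,\kappa\}$. Among any $\nu$ conditions of $\MM$, there are $\nu$ with a common extension. Hence every set of ordinals of size $\nu$ in $V_1[A]$ has a subset of size $\nu$ in $V_1$.}

\pf Given $(z_\alpha,F_\alpha)$ for $\alpha<\nu$, take $Z$ as in (F1). There are $z\subseteq k\in\omega$ such that $z_\alpha=z$ and $Z\setminus k\subseteq F_\alpha$ for $\nu$ many $\alpha$. Then $(z,Z\setminus k)$ extends these conditions. For the second assertion, apply the first to conditions which force distinct ordinals into the set. \eop

\sub{2.3.} \textit{Proof of {\rm (b)} and {\rm (c)} in $V_1[A]$.} Suppose $p$ forces that each $\breve H_\beta$ $(\beta<\kappa)$ is an uncountable subset of $\omega_1$. By 2.2 there are $q_\beta\leq p$ and uncountable sets $H'_\beta\in V_1$ with $q_\beta\Vdash H'_\beta\subseteq\breve H_\beta$. By 2.2 again, one condition extends $\kappa$ many of the $q_\beta$. Apply (b) in $V_1$ to the corresponding sets $H'_\beta$.

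For (c), let $H\in[\kappa]^\kappa$ belong to $V_1[A]$. By 2.2 it has a subset $H'\in V_1$ of size $\kappa$. By (F2), $A\subseteq^*t^{-1}[H']$ for some $t\in\mathcal T$. So the sets $t[A\setminus n]$, for $t\in\mathcal T$ and $n\in\omega$, form the required family. \eop

\sub{2.4.} \textit{Proof of {\rm (a)} in $V_1[A]$.} Let $\breve f_\alpha$ $(\alpha<\nu)$ be names for elements of $\omega^\omega$, where $\nu<\kappa$. For each $\alpha$ and $m$ fix a maximal antichain deciding $\breve f_\alpha(m)$. These antichains are countable. By (F1), some $Z\in\cF$ is almost contained in the second coordinate of every condition occurring in them. Put
\begin{align*}
J&:=\{(z,k,m,a);\ k,m\in\omega,\ z\subseteq k,\ a\in[\omega]^{\leq m}\},\\
Y_\alpha&:=\{(z,k,m,a)\in J;\ (z,Z\setminus k)\Vdash\breve f_\alpha(m)\in a\}.
\end{align*}
Let $\cY$ consist of the finite intersections of sets $Y_\alpha$ and cofinite subsets of $J$. For $z\in\Sigma$ and $l\in\omega$, let $\varphi_{z,l}(z',k,m,a):=z'\setminus z$; this is defined when $z\subseteq z'$ and $m\geq l$.

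We check the hypothesis of (F3). Let $Y=\bigcap_{\alpha\in e}Y_\alpha\setminus J_0$ with $e$ and $J_0$ finite, and let $F\in\cF$. We may assume that $(z,F)$ is a condition. Choose $m\geq l,|e|$ larger than the third coordinates of all members of $J_0$. Find $(z',F')\leq(z,F)$ which, for each $\alpha\in e$, extends a member $(z_\alpha,F_\alpha)$ of the antichain for $\breve f_\alpha(m)$. For large $k$, the condition $(z',Z\setminus k)$ also extends all the $(z_\alpha,F_\alpha)$. Let $a$ be the set of values it forces for the $\breve f_\alpha(m)$, $\alpha\in e$. Then $(z',k,m,a)\in Y$ and $z'\setminus z\subseteq F$. So $\varphi_{z,l}[Y]$ is positive.

Let $B$ be given by (F3). For any condition $(z,F)$ and any $l$, there is $(z',k,m,a)\in B$ with $z\subseteq z'$, $z'\setminus z\subseteq F$ and $m\geq l$. Then $(z',(F\cap Z)\setminus k)$ extends both $(z,F)$ and $(z',Z\setminus k)$. By genericity, there is an infinite set $D$ such that for each $m\in D$ we can choose $(z_m,k_m,m,a_m)\in B$ with $(z_m,Z\setminus k_m)$ in the generic filter. For each $\alpha$, almost all of these quadruples lie in $Y_\alpha$. So $f_\alpha(m)\in a_m$ for almost all $m\in D$. \eop

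\section*{\S 3. Frames}

\textsf{3.1.} We begin the proof of Theorem 2.1 with a preparatory forcing. In $V_0$, a \textit{pattern} is a function $p:S\to S$ such that $0\in S\subseteq\lambda$, $|S|<\kappa$, $p(0)=0$, and $p(x)<x$ for $x\neq0$. Let $\mathbb S$ be the set of patterns, with
\[
q\leq p\quad\text{iff}\quad \dom p\subseteq\dom q\ \text{ and }\ q(x)=p(x)\text{ for almost all }x\in\dom p.
\]
If $q\leq p$, then changing finitely many values of $q$ gives an equivalent pattern which contains $p$.

\thm{Lemma.} \textit{$\mathbb S$ adds no sequences of ordinals of length less than $\kappa$, and it is $\lambda$-cc.}

\pf By the last remark, the values of a name for such a sequence can be decided one after another along a $\subseteq$-increasing chain of patterns. The union of such a chain of length less than $\kappa$ is a pattern.

Now let $p_\alpha$ $(\alpha<\lambda)$ be patterns. If $cf(\alpha)=\kappa$, then the domain and range of $p_\alpha\re\alpha$ are bounded in $\alpha$. By Fodor's lemma and $\kappa^{<\kappa}=\kappa$, there are $\alpha<\beta$ with $p_\alpha\re\alpha=p_\beta\re\beta$ and $\dom p_\alpha\subseteq\beta$. Then $p_\alpha\cup p_\beta$ is a common extension. \eop

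\medskip
Let $\mathcal H$ be $\mathbb S$-generic, and put $V:=V_0[\mathcal H]$. Cofinalities are preserved, and $|\mathbb S|=\lambda$. So $V$ satisfies $CH$, $\nu^\omega<\kappa$ for all $\nu<\kappa$, $\kappa^\omega=\kappa$, and $\lambda^\kappa=\lambda$. From now on we work in $V$.

\sub{3.2.} A \textit{frame} is a countable pattern belonging to $\mathcal H$. Any two frames agree at almost all points of their common domain. Every countable subset of $\lambda$ is contained in the domain of a frame: by density it is contained in the domain of some $p\in\mathcal H$, and we can restrict $p$ to a countable set closed under $p$.

Give $\Sigma$ the discrete topology and $X:=\Sigma^\lambda$ the product topology. A point $u\in X$ \textit{follows} the frame $f$ if $u(x)=u(f(x))$ for almost all $x\in\dom f$. We shall use three facts.
\begin{itemize}
\item If $f,g$ are frames, $\dom f\subseteq\dom g$, and $u$ follows $g$, then $u$ follows $f$.
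\item Every non-empty open subset of $X$ contains a point following $f$.
\item The set $\{u\re\dom f;\ u\text{ follows }f\}$ is countable.
\end{itemize}
For the last two, note that after prescribing $u(0)$ and finitely many exceptional values, the equation $u(x)=u(f(x))$ defines $u\re\dom f$ by recursion.

\sub{3.3.} The purpose of $\mathbb S$ is the following copying property.

\thm{Lemma.} \textit{Let $f_\alpha$ $(\alpha<\kappa)$ be frames with domains $S_\alpha$. There are $\alpha_0<\alpha_1<\dots$, order isomorphisms $\pi_n:S_{\alpha_0}\to S_{\alpha_n}$, a set $R$, and a frame $g$ with domain $\bigcup_nS_{\alpha_n}$ such that:}
\begin{itemize}
\item[(1)] \textit{$S_{\alpha_n}\cap S_{\alpha_m}=R$ for $n\neq m$; each $\pi_n$ fixes $R$ pointwise; and $\langle\pi_n(x);\ n\in\omega\rangle$ is strictly increasing for $x\in S_{\alpha_0}\setminus R$;}
\item[(2)] \textit{$R\cap\kappa$ is an initial segment of $S_{\alpha_0}\cap\kappa$;}
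\item[(3)] \textit{if $u$ follows $g$, then $u\circ\pi_n=u\re S_{\alpha_0}$ for almost all $n$.}
\end{itemize}

\pf We first thin out the sequence. Put $\Gamma_\alpha:=\{\lambda\}\cup\bigcup_{\beta<\alpha}S_\beta$, and let $m_\alpha(x):=\min(\Gamma_\alpha\setminus x)$ for $x\in S_\alpha$. If $cf(\alpha)=\omega_1$, the range of $m_\alpha$ is contained in $\Gamma_\gamma$ for some $\gamma<\alpha$. By Fodor's lemma and our cardinal arithmetic, there is $\Lambda\in[\kappa]^\kappa$ such that for $\alpha<\beta$ in $\Lambda$ there is an order isomorphism $\pi:S_\alpha\to S_\beta$ with
\[
\pi\circ f_\alpha=f_\beta\circ\pi,\qquad m_\beta\circ\pi=m_\alpha,\qquad \pi[S_\alpha\cap\Gamma_\alpha]=S_\beta\cap\Gamma_\beta .
\]
If $x\in S_\alpha\cap\Gamma_\alpha$, then $\pi(x)=m_\beta(\pi(x))=m_\alpha(x)=x$. If $x\in S_\alpha\setminus\Gamma_\alpha$, then $x<m_\alpha(x)=m_\beta(\pi(x))$ and $x\in\Gamma_\beta$, so $x<\pi(x)$. Thus the $S_\alpha$ $(\alpha\in\Lambda)$ form a $\Delta$-system with root $R:=S_\alpha\cap\Gamma_\alpha$, and (1) holds for every increasing sequence from $\Lambda$. So does (2): an element of $S_\alpha\setminus R$ below some $x\in R\cap\kappa$ would have $\kappa$ distinct copies below $x$.

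We obtain (3) by a density argument in $V_0$. Let $p_{-1}$ force the above about names $\breve f_\alpha$ and $\breve\Lambda$. We may assume that it decides $R$ and that $R\subseteq\dom p_{-1}$. Recursively choose $p_n\supseteq p_{n-1}$, an ordinal $\alpha_n$ above those chosen before, and a pattern $g_n$ with domain $S^n$, such that
\[
p_n\Vdash\text{``}\alpha_n\in\breve\Lambda\text{ and }\breve f_{\alpha_n}=g_n\text{''},\qquad p_n\leq g_n,\qquad (S^n\setminus R)\cap\dom p_{n-1}=\emptyset .
\]
This is possible because $|\dom p_{n-1}|<\kappa$, while the $\kappa$ sets $S_\alpha\setminus R$ are forced to be disjoint.

Once $S^0$ is known, fix finite sets $\emptyset=B_0\subseteq B_1\subseteq\dots$ with union $S^0\setminus R$. Let $\pi_n:S^0\to S^n$ be the order isomorphism. By changing finitely many values of $p_n$ before going on to the next step, we arrange that for $x\in S^0\setminus R$,
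\[
p_n(\pi_n(x))=\begin{cases}x&\text{if }x\in B_n,\\ g_n(\pi_n(x))&\text{otherwise.}\end{cases}
\]
The result is still a pattern containing $p_{n-1}$, since $x<\pi_n(x)$ for $x\in B_n$. Let $p:=\bigcup_np_n$. Let $g$ agree with $g_0$ on $S^0$, and with $p$ on $S^n\setminus R$ for $n\geq1$. Then $g$ is a pattern and $p\leq g$, so $p$ forces that $g$ is a frame.

Suppose $u$ follows $g$. For all large $n$, we have $u(y)=u(g(y))$ for every $y\in S^n\setminus R$, and $u(x)=u(g_0(x))$ for every $x\in S^0\setminus(R\cup B_n)$. For such $n$ we show $u(\pi_n(x))=u(x)$ by induction on $x\in S^0$. This is immediate for $x\in R\cup B_n$; note that $0\in R$. For the other $x$,
\[
u(\pi_n(x))=u(g_n(\pi_n(x)))=u(\pi_n(g_0(x)))=u(g_0(x))=u(x).
\]
This proves (3). \eop

\section*{\S 4. The iteration}

\textsf{4.1.} The model $V_1$ will be a $ccc$ extension of $V$. It is convenient to present the forcing as a family of open subsets of $X$.

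A \textit{box} is a subset of $X$ defined by prescribing finitely many coordinates. A set $S\subseteq\lambda$ \textit{supports} $U\subseteq X$ if membership of $u$ in $U$ depends only on $u\re S$. A \textit{scheme} is a family $O=\langle O_s;\ s\in\Sigma\rangle$ of subsets of $X$ such that $O_s\subseteq O_r$ whenever $r\subseteq s$. A set supports $O$ if it supports every $O_s$. Schemes are intersected termwise, and the \textit{shift} $O/r$ is given by $(O/r)_s:=O_{r\cup s}$. We identify a set $U\subseteq X$ with the constant scheme. For $k\in\omega$, the scheme $T^k$ has $T^k_s=X$ if $s\cap k=\emptyset$, and $T^k_s=\emptyset$ otherwise. For $\xi<\lambda$ and $z\subseteq k\in\omega$ put
\[
[\xi,z,k,O]:=\{u\in X;\ u(\xi)\cap k=z\text{ and }u\in O_{u(\xi)\setminus k}\}.
\]
This represents a Mathias-type condition at coordinate $\xi$, with stem $z$ and side condition $O$.

Partition $\lambda$ into three unbounded sets, whose elements are called \textit{diagonal}, \textit{large} and \textit{small}. An \textit{array of height $\nu$} is a family $\langle Y_{\alpha,m};\ \alpha<\nu,\ m\in\omega\rangle$ of countable unions of boxes. There are $\lambda$ arrays of height at most $\kappa$. Attach an array of height at most $\kappa$ to each large coordinate, and one of height less than $\kappa$ to each small coordinate. Do this so that every eligible array is attached to unboundedly many coordinates of each of these two kinds.

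A \textit{cut} is either $-1$ or a small coordinate. For $u,v\in X$, a cut $\xi$, and $s\in\Sigma$, define the point $u[v,\xi,s]$ by
\[
u[v,\xi,s](x):=\begin{cases}v(x)&\text{if }x\leq\xi,\\ u(x)\cup s&\text{if $x>\xi$ is diagonal,}\\ u(x)&\text{otherwise.}\end{cases}
\]

Put $\cB_{-1}:=\{T^k;\ k\in\omega\}$ and $\cW_{-1}:=\{X\}$. By recursion we define $\cO_\zeta$ and $\cB_\zeta$ for $\zeta\leq\lambda$, and $\cA_\zeta$ and $\cW_\zeta$ for $\zeta<\lambda$.

\begin{itemize}
\item[(i)] $\cO_\zeta$ is the closure of $\{\emptyset,X\}\cup\bigcup_{\xi<\zeta}\cW_\xi$ under finite intersections and countable unions.

\item[(ii)] Let $O$ be a scheme, $u\in O_r$, and $\xi$ a cut. A \textit{witness for $O$ at $(u,r,\xi)$} is a pair $(N,W)\in\cB_\xi\times\cW_\xi$ such that $u\in N_\emptyset\cap W$ and
\[
v\in N_s\cap W\ \Longrightarrow\ u[v,\xi,s]\in O_{r\cup s}\qquad\text{for all }v\in X,\ s\in\Sigma .
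\]
The class $\cB_\zeta$ consists of the schemes $O$ with terms in $\cO_\zeta$ for which there is a frame $f$ with two properties. First, $\dom f$ supports $O$. Second, whenever $u\in O_r$ follows $f$ and $\xi<\zeta$ is a cut, there is a witness for $O$ at $(u,r,\xi)$ which is supported by $\dom f$. We call such an $f$ a \textit{frame for $O$}.

\item[(iii)] If $\zeta$ is diagonal, then $\cA_\zeta:=\cB_\zeta$. If $\zeta$ is not diagonal and all entries of its array lie in $\cO_\zeta$, we say that $\zeta$ is \textit{active}. In that case $\cA_\zeta$ consists of the schemes
\[
O_s=\bigcap_{\alpha\in e}\ \bigcap_{m\in s}Y_{\alpha,m},
\]
where $e$ is a finite subset of the height. In the remaining case $\cA_\zeta:=\{X\}$.

\item[(iv)] $\cW_\zeta$ consists of the finite intersections of sets $[\zeta,z,k,O]$ with $O\in\cA_\zeta$.
\end{itemize}

By induction, every member of $\cO_\zeta$ is a countable union of boxes supported by $\zeta$. Also $\cO_\lambda=\bigcup_{\zeta<\lambda}\cO_\zeta$. If $f$ is a frame for $O$, then so is every frame with larger domain.

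Two features of the definition are essential. The set $W$ in a witness does not depend on $s$; this will give (F3). And $|\cW_\xi|<\kappa$ for every cut $\xi$; this will be needed for (F2).

\sub{4.2.} For diagonal $\eta$, let $C^\eta$ be the scheme $C^\eta_s:=\{u;\ s\subseteq u(\eta)\}$.

\thm{Lemma.} \textit{Let $\zeta\leq\lambda$.}
\begin{itemize}
\item[(1)] \textit{$\cB_\zeta$ contains all $T^k$ and is closed under finite intersections and shifts. If $\eta<\zeta$, then $\cB_\eta\subseteq\cB_\zeta$, with the same frames.}
\item[(2)] \textit{Every $U\in\cO_\zeta$ belongs to $\cB_\zeta$.}
\item[(3)] \textit{If $\eta<\zeta$ is diagonal, then $C^\eta\in\cB_\zeta$.}
\end{itemize}

\pf We use induction on $\zeta$.

(1) The pair $(T^k,X)$ is a witness for $T^k$ at every cut. For an intersection, take a common frame and intersect the witnesses. A witness for $O$ at $(u,r\cup r',\xi)$ is a witness for $O/r$ at $(u,r',\xi)$. Finally, let $O\in\cB_\eta$, and let $\xi$ be a cut with $\eta\leq\xi<\zeta$. Then $O/r\in\cB_\eta\subseteq\cB_\xi$ by induction. As $O$ is supported by $\eta$, the pair $(O/r,X)$ is a witness at $(u,r,\xi)$.

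(2) The constant schemes in $\cB_\zeta$ are closed under finite intersections. They are also closed under countable unions: take a common frame, and use a witness for a summand containing $u$. By (1), it therefore suffices to show that $U=[\eta,z,k,O]$ lies in $\cB_{\eta+1}$ for $\eta<\zeta$ and $O\in\cA_\eta$.

Choose a frame $f$ with $\eta\in\dom f$. If $\eta$ is diagonal, let it be a frame for $O$. Otherwise let it be a frame for all the constant schemes $O_s$, which lie in $\cB_\eta$ by induction. Suppose $u\in U$ follows $f$, and put $r':=u(\eta)\setminus k$, so that $u\in O_{r'}$. Let $\xi\leq\eta$ be a cut.

If $\xi=\eta$, then $(X,U)$ is a witness for $U$. If $\xi<\eta$ and $\eta$ is not diagonal, then $u[v,\xi,s]$ agrees with $u$ at $\eta$, so a witness for the constant scheme $O_{r'}$ is a witness for $U$. If $\eta$ is diagonal, let $(N,W)$ be a witness for $O$ at $(u,r',\xi)$. For $v\in N_s\cap W$ and $s\cap k=\emptyset$, the point $u[v,\xi,s]$ lies in $O_{r'\cup s}$ and has value $z\cup r'\cup s$ at $\eta$. So it lies in $U$, and $(N\cap T^k,W)$ is a witness for $U$.

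(3) The terms of $C^\eta$ are countable unions of sets $[\eta,z,k,X]$. The pair $(X,X)$ is a witness at every cut below $\eta$. So $C^\eta\in\cB_{\eta+1}$. \eop

\medskip
Consequently, a frame for $O$ provides witnesses at \textit{all} cuts. Moreover $\cB_\lambda=\bigcup_{\zeta<\lambda}\cB_\zeta$, and $\cB_\zeta$ consists exactly of the members of $\cB_\lambda$ whose terms lie in $\cO_\zeta$.

\sub{4.3.} Let $\PP_\zeta:=\cO_\zeta\setminus\{\emptyset\}$, ordered by inclusion. Two conditions are compatible iff they intersect. Since $X$ is $ccc$, so is $\PP_\zeta$. Also $|\PP_\lambda|\leq\lambda$.

For $\eta<\zeta$, the order $\PP_\eta$ is a complete suborder of $\PP_\zeta$. To see this, let $u\in U\in\PP_\zeta$ and consider the section
\[
U^{u}:=\{v;\ (v\re\eta)\cup(u\re[\eta,\lambda))\in U\}.
\]
Taking sections commutes with unions and intersections. For $\xi\geq\eta$, the section of $[\xi,z,k,O]$ is either empty or the section of $O_{u(\xi)\setminus k}$. So $U^u\in\PP_\eta$ by induction on $\zeta$, and every condition of $\PP_\eta$ below $U^u$ meets $U$.

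For a statement $\psi$ of the forcing language of $\PP_\eta$, let $\val\psi\in\cO_\eta$ be the union of an antichain which is maximal among the conditions forcing $\psi$.

We shall also use the following normal form.

\medskip
\noindent$(*)$\quad\textit{If $u\in U\in\cO_{\xi+1}$, then there are $U'\in\cO_\xi$, $O\in\cA_\xi$ and arbitrarily large $k$ such that $z:=u(\xi)\subseteq k$, $u\in U'\subseteq O_\emptyset$, and $U'\cap[\xi,z,k,O]\subseteq U$.}

\medskip
\noindent Since $\cA_\xi$ is closed under finite intersections, it is enough to check this for $U=[\xi,z_0,k_0,O']$. Put $r:=u(\xi)\setminus k_0$ and $U':=O'_r$. If $\xi$ is diagonal, take $O:=O'/r$. Otherwise take $O:=O'$, and use $O'_{r\cup s}=O'_r\cap O'_s$.

\sub{4.4.} Let $G$ be $\PP_\lambda$-generic over $V$, and put $V_1:=V[G]$ and $G_\xi:=G\cap\PP_\xi$. In $V_1$ define
\[
c_\xi:=\{m;\ \{u;\ m\in u(\xi)\}\in G\},\qquad \cK(O):=\{s\in\Sigma;\ O_s\in G\}.
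\]
At an active coordinate with array $\langle Y_{\alpha,m}\rangle$, we write $Y_\alpha:=\{m;\ Y_{\alpha,m}\in G\}$.

\thm{Lemma.}
\begin{itemize}
\item[(1)] \textit{If $O\in\cA_\xi$ and $O_\emptyset\in G$, then $[c_\xi\setminus k]^{<\omega}\subseteq\cK(O)$ for some $k$.}
\item[(2)] \textit{If $\xi$ is active, then $c_\xi\subseteq^*Y_\alpha$ for all $\alpha$. If the $Y_\alpha$ have the strong finite intersection property, then $c_\xi$ is infinite.}
\item[(3)] \textit{If $O\in\cB_\lambda$ and $O_\emptyset\in G$, then $\cK(O)$ contains infinitely many singletons.}
\end{itemize}

\pf (1) Let $U\in\PP_{\xi+1}$ with $U\subseteq O_\emptyset$. Pick $u\in U$, and let $U'\cap[\xi,z,k,O']\subseteq U$ be given by $(*)$. Then $U'\cap[\xi,z,k,O'\cap O]$ contains $u$, so it is a condition below $U$. If $s\cap k=\emptyset$, its intersection with $\{v;\ s\subseteq v(\xi)\}$ is contained in $O_s$. So it forces the conclusion.

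(2) The first assertion follows from (1). For the second, let $U_0\in G_\xi$ force the strong finite intersection property. Consider a condition $U'\cap[\xi,z,k,O]$ as in $(*)$, with $U'\subseteq U_0$ and $k$ as large as we like. There are $m\geq k$ and $v\in U'\cap O_{\{m\}}$. As this set is supported by $\xi$, we may take $v(\xi)=z\cup\{m\}$. Hence some extension of the condition forces $m\in c_\xi$.

(3) Let $U\subseteq O_\emptyset$ be a condition. Then $O\cap U\in\cB_\lambda$ by 4.2. Choose $u\in U$ following a frame for this scheme. A witness $(T^k,X)$ at $(u,\emptyset,-1)$ shows that $U\cap O_{\{m\}}\neq\emptyset$ for all $m\geq k$. Now use density. \eop

\medskip
Every family of at most $\kappa$ subsets of $\omega$ in $V_1$ is given by an array with entries in $\cO_\lambda$, and this array is attached to some active large coordinate. By (2), every such family with the strong finite intersection property has an infinite pseudointersection. In particular $2^\omega>\kappa$. Hence $V_1$ satisfies $2^\omega=\lambda=\lambda^\omega$.

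For diagonal $\eta$ we have $\cK(C^\eta)=[c_\eta]^{<\omega}$. So $c_\eta$ is infinite by (3), and $c_\xi\subseteq^*c_\eta$ for all diagonal $\xi>\eta$ by (1). Let $\cF$ be the filter generated by the sets $c_\eta\setminus k$, where $\eta$ is diagonal and $k\in\omega$. It is generated by a tower of length $\lambda$, so (F1) holds.

Applying (1) at a sufficiently large diagonal coordinate gives:

\medskip
\noindent$(**)$\quad\textit{If $O\in\cB_\lambda$ and $O_\emptyset\in G$, then $[F]^{<\omega}\subseteq\cK(O)$ for some $F\in\cF$.}

\medskip
\noindent Conversely, $[c_\eta\setminus k]^{<\omega}=\cK(C^\eta\cap T^k)$. Thus a subset of $\Sigma$ is positive iff it meets $\cK(O)$ for every $O\in\cB_\lambda$ with $O_\emptyset\in G$.

\sub{4.5.} \textit{Proof of {\rm (F3)}.} We may assume $J=\omega$. Choose an active small coordinate $\xi$ whose sets $Y_\alpha$ enumerate $\cY$, so large that $\langle\varphi_i;\ i\in\omega\rangle\in V[G_\xi]$. Put $B:=c_\xi$. By 4.4, $B\subseteq^*Y$ for all $Y\in\cY$. Fix $i$ and write $\varphi:=\varphi_i$.

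By the positivity hypothesis and $(**)$, the following holds in $V[G_\xi]$: for all $O'\in\cA_\xi$, all $k$, and all $N\in\cB_\xi$ with $N_\emptyset\in G_\xi$, there is $m\geq k$ in $\dom\varphi$ such that $O'_{\{m\}}\in G_\xi$ and $N_{\varphi(m)}\in G_\xi$. Let $U_0\in G_\xi$ force this.

Let $O\in\cB_\lambda$, and let $U\subseteq U_0\cap O_\emptyset$ be a condition in $\PP_\lambda$. It suffices to find an extension of $U$ forcing that $\varphi[B]$ meets $\cK(O)$. Choose $u\in U$ following a frame for $O\cap U$, and let $(N,W)$ be a witness for $O\cap U$ at $(u,\emptyset,\xi)$. Apply $(*)$ to $u\in W$ to get $U'\cap[\xi,z,k,O']\subseteq W$ with $u\in U'$.

The set $U_0\cap U'\cap N_\emptyset$ contains $u$, so it is a condition in $\PP_\xi$. By the choice of $U_0$, there are $m\geq k$, $s\in\Sigma$, and a point
\[
v\in U'\cap O'_{\{m\}}\cap N_s\cap\val{\breve\varphi(m)=s}.
\]
This set is supported by $\xi$, so we may take $v(\xi)=z\cup\{m\}$. Then $v\in N_s\cap W$. The point $u[v,\xi,s]$ agrees with $v$ up to and including $\xi$, so it belongs to
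\[
U\cap O_s\cap\val{\breve\varphi(m)=s}\cap\{w;\ m\in w(\xi)\}.
\]
This set is therefore a condition below $U$, and it forces $s\in\varphi[B]\cap\cK(O)$. \eop

\sub{4.6.} \textit{Proof of {\rm (b)} in $V_1$.} Suppose $U$ forces that each $\breve H_\beta$ $(\beta<\kappa)$ is an uncountable subset of $\omega_1$. For each $\beta$ choose an uncountable $I_\beta\subseteq\omega_1$ and conditions $U^\beta_\alpha\subseteq U$ forcing $\alpha\in\breve H_\beta$, for $\alpha\in I_\beta$. Let $\Gamma_\beta$ be a set of size at most $\omega_1$ supporting these conditions, and regard them as subsets of $\Sigma^{\Gamma_\beta}$. Put $\Gamma_{<\beta}:=\bigcup_{\gamma<\beta}\Gamma_\gamma$.

A product of at most $2^\omega$ separable spaces is separable [En, 2.3.15]. So we can choose countable dense sets
\[
D^0_\beta\subseteq\Sigma^{\Gamma_\beta\cap\Gamma_{<\beta}},\qquad D^1_\beta\subseteq\Sigma^{\Gamma_\beta\setminus\Gamma_{<\beta}} .
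\]
Put $D_\beta:=D^0_\beta\times D^1_\beta$. The traces $U^\beta_\alpha\cap D_\beta$ form an uncountable indexed family in the separable metrizable space $2^{D_\beta}$. Hence there are $\delta_\beta\in I_\beta$ and an injection $t_\beta:\omega\to I_\beta$ such that, with $U^\beta:=U^\beta_{\delta_\beta}$,
\[
\text{every point of }U^\beta\cap D_\beta\text{ lies in }U^\beta_{t_\beta(n)}\text{ for almost all }n. \tag{$+$}
\]
Let $S_\beta\subseteq\Gamma_\beta$ be a countable set supporting $U^\beta$ and all the $U^\beta_{t_\beta(n)}$.

If $cf(\beta)=\omega_1$, then $S_\beta\cap\Gamma_{<\beta}\subseteq\Gamma_{<\gamma}$ for some $\gamma<\beta$. By Fodor's lemma and the cardinal arithmetic of $V$, there is $\Lambda\in[\kappa]^\kappa$ on which the following are constant: the function $t:=t_\beta$, the set $R:=S_\beta\cap\Gamma_{<\beta}$, and the countable dense set $D:=\{w\re R;\ w\in D^0_\beta\}\subseteq\Sigma^R$. The sets $S_\beta\setminus R$ $(\beta\in\Lambda)$ are pairwise disjoint.

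Let $e\subseteq\Lambda$ be finite, and let $U'\subseteq\bigcap_{\beta\in e}U^\beta$ be a condition. Since $U'$ is open, it contains a point $u$ such that $u\re R\in D$ and, for each $\beta\in e$, the function $u\re(S_\beta\setminus R)$ is the restriction of a member of $D^1_\beta$. Then $u\re S_\beta$ is the restriction of a member of $D_\beta$. By $(+)$,
\[
u\in U'\cap\bigcap_{\beta\in e}U^\beta_{t(n)}\qquad\text{for almost all }n .
\]
By density, it is forced that the sets $t^{-1}[\breve H_\beta]$, for $\beta\in\Lambda$ with $U^\beta\in\breve G$, have the strong finite intersection property.

By the $ccc$, some extension of $U$ forces that there are $\kappa$ many such $\beta$. By 4.4 the corresponding sets have an infinite pseudointersection $P$. For some $n$, the infinite set $t[P\setminus n]$ is then contained in $H_\beta$ for $\kappa$ many $\beta$. \eop

\section*{\S 5. Guessing subsets of $\kappa$}

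\textsf{5.1.} It remains to prove (F2). This is where the frames are used.

\thm{Main Lemma.} \textit{In $V$, let $U_\alpha\in\PP_\lambda$ for $\alpha<\kappa$. There are $\alpha_0<\alpha_1<\dots$ such that the scheme with terms $U_{\alpha_0}\cap\bigcap_{n\in s}U_{\alpha_n}$ $(s\in\Sigma)$ belongs to $\cB_\lambda$.}

\pf For each small $\xi$ fix an enumeration of $\cW_\xi$ in order type $|\cW_\xi|$. Let $\Theta$ be a tuple listing $\lambda$, the set of frames, all the objects of 4.1, and these enumerations. Take a sufficiently large regular $\chi$. For each $\alpha$ choose a countable $M^\alpha\prec H(\chi)$ containing $\Theta$ and $U_\alpha$, and a frame whose domain $S_\alpha$ includes $M^\alpha\cap\lambda$.

By $CH$ we may thin out so that the structures $(M^\alpha,\in,\Theta,U_\alpha)$ are all isomorphic, and so are the structures $(S_\alpha,<,M^\alpha\cap\lambda)$. Apply Lemma 3.3 to get $\alpha_n$, $\pi_n$, $R$ and $g$. Put $M_n:=M^{\alpha_n}$ and $M:=M_0$, and let $j_n:M\to M_n$ be the isomorphism. Then $j_n(\Theta)=\Theta$, $j_n(U_{\alpha_0})=U_{\alpha_n}$, and $j_n$ agrees with $\pi_n$ on $M\cap\lambda$. A tuple from $M$ and its image under $j_n$ satisfy the same formulas in $H(\chi)$.

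For $O\in M\cap\cB_\lambda$ and $l\in\omega$, define a scheme $O^{*l}$ by
\[
O^{*l}_s:=O_s\cap\bigcap_{n\in s\setminus l}j_n(O)_s .
\]
The lemma is the case $O=U_{\alpha_0}$, $l=0$ of the following.

\medskip
\noindent\textit{Claim. If $\zeta\in M\cap\lambda$, $O\in M\cap\cB_\zeta$ and $l\in\omega$, then $O^{*l}\in\cB_\lambda$.}

\medskip
We prove the Claim by induction on $\zeta$. Let $f\in M$ be a frame for $O$. Then $j_n(f)$ is a frame for $j_n(O)$, and its domain $\pi_n[\dom f]$ is contained in $M_n\cap\dom g$. The terms of $O^{*l}$ lie in $\cO_{\zeta'}$, where $\zeta':=\sup_n\pi_n(\zeta)$, and they are supported by $\dom g$. We show that $g$ is a frame for $O^{*l}$ as a member of $\cB_{\zeta'}$. So fix a point $u\in O^{*l}_r$ which follows $g$, and a cut $\xi<\zeta'$. Note that $u$ follows $f$ and every $j_n(f)$.

By 3.2, there are only countably many restrictions to $\dom f$ of points following $f$. Hence $u\re\dom f\in M$. By 3.3(3), we have $j_n(u\re\dom f)=u\re\dom j_n(f)$ for almost all $n$. Whether a pair supported by $\dom f$ is a witness for $O$ at $(u,r,\xi')$ depends on $u$ only through $u\re\dom f$. Elementarity therefore gives:

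\medskip
\noindent$(\dagger)$\quad\textit{For every cut $\xi'\in M$, including $-1$, there is a witness $(N,W)\in M$ for $O$ at $(u,r,\xi')$ supported by $\dom f$. For almost all $n$, the pair $(j_n(N),j_n(W))$ is a witness for $j_n(O)$ at $(u,r,j_n(\xi'))$.}

\medskip
\noindent\textit{Subclaim. There are $L\in M\cap\cB_\xi$ and $W\in\cW_\xi$, both supported by $\dom f$, such that:}
\begin{itemize}
\item \textit{$u\in L_\emptyset$, and $L^{*l'}\in\cB_\lambda$ for every $l'$;}
\item \textit{for almost all $n$, the pair $(j_n(L),W)$ is a witness for $j_n(O)$ at $(u,r,\xi)$.}
\end{itemize}

\noindent\textit{Proof of Subclaim.} We distinguish three cases.

\textit{Case 1: $\xi=-1$.} The witness from $(\dagger)$ has the form $(T^k,X)$, and it is fixed by every $j_n$. Take $L:=T^k$ and $W:=X$. Then $L^{*l'}=T^k$.

\textit{Case 2: $\xi\in M\cap R$.} Here $j_n(\xi)=\xi$ for all $n$. Since $\xi<\pi_n(\zeta)$ for some $n$, we have $\xi<\zeta$. Let $(L,W)$ be given by $(\dagger)$ for $\xi'=\xi$. The induction hypothesis applies to $L\in M\cap\cB_\xi$.

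It remains to see that $j_n(W)=W$. The cardinal $\delta:=|\cW_\xi|$ lies in $M\cap\kappa$ and is fixed by every $j_n$, so $\delta\in R$. The index of $W$ in the enumeration of $\cW_\xi$ lies in $M\cap\delta$, and hence in $R$ by 3.3(2). So $j_n$ fixes the enumeration and the index, and thus fixes $W$.

\textit{Case 3: $\xi$ is small and $\xi\notin M\cap R$.} By 3.3(1), $\xi$ belongs to at most one $M_n$. For large $n$, the least $x\in M\cap\lambda$ with $\pi_n(x)>\xi$ exists and is at most $\zeta$. It is non-increasing in $n$, so it is eventually equal to some $\eta\leq\zeta$. For large $n$ we then have
\[
M_n\cap[\xi,\pi_n(\eta))=\emptyset .
\]
In particular, there is a small coordinate below $\pi_n(\eta)$, namely $\xi$, such that $\dom j_n(f)$ misses the interval from that coordinate up to $\pi_n(\eta)$. By elementarity, there is a small $\xi'\in M\cap\eta$ with
\[
\dom f\cap[\xi',\eta)=\emptyset .
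\]
For large $n$ we have $\xi'\leq\pi_n(\xi')<\xi$. Hence $\pi_n(\xi'+1)\leq\xi$, and so $\xi'+1<\eta\leq\zeta$.

Let $(N,W')$ be given by $(\dagger)$ for $\xi'$. Put $L:=N\cap W'$ and $W:=X$. By 4.2, $L\in M\cap\cB_{\xi'+1}$, so the induction hypothesis applies to $L$. Also $L\in\cB_\xi$, and $j_n(L)\in\cB_{\pi_n(\xi')+1}\subseteq\cB_\xi$ for large $n$.

For large $n$ and $v\in j_n(L)_s$, statement $(\dagger)$ gives $u[v,\pi_n(\xi'),s]\in j_n(O)_{r\cup s}$. This point agrees with $u[v,\xi,s]$ on $\dom j_n(f)$, because $\dom j_n(f)$ misses the interval $(\pi_n(\xi'),\xi]$. So $u[v,\xi,s]\in j_n(O)_{r\cup s}$ as well. Thus $(j_n(L),X)$ is a witness at $(u,r,\xi)$. This proves the Subclaim.

\medskip
Choose $l'\geq l$ such that $(j_n(L),W)$ is a witness as in the Subclaim for all $n\geq l'$. The terms of $L^{*l'}$ lie in $\cO_\xi$, so $L^{*l'}\in\cB_\xi$ by 4.2. (If $\xi=-1$, this is clear directly.)

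Each of the finitely many schemes $O$ and $j_n(O)$, $n\in r\setminus l$, has a witness at $(u,r,\xi)$ supported by $\dom g$. Intersect all these witnesses with the pair $(L^{*l'}\cap T^{l'},W)$, and call the result $(N^*,W^*)$. This pair belongs to $\cB_\xi\times\cW_\xi$ and is supported by $\dom g$. Moreover $u\in N^*_\emptyset\cap W^*$.

Let $v\in N^*_s\cap W^*$ and $w:=u[v,\xi,s]$. The finitely many witnesses give $w\in O_{r\cup s}$, and $w\in j_n(O)_{r\cup s}$ for $n\in r\setminus l$. If $n\in s$, then $n\geq l'$ because of the factor $T^{l'}$, and hence $v\in j_n(L)_s\cap W$. So $w\in j_n(O)_{r\cup s}$ for these $n$ too. Therefore $w\in O^{*l}_{r\cup s}$, and $(N^*,W^*)$ is a witness for $O^{*l}$ at $(u,r,\xi)$. This proves the Claim and the Main Lemma. \eop

\sub{5.2.} \textit{Proof of {\rm (F2)}.} Let $\mathcal T$ be the set of injections $\omega\to\kappa$ in $V$. It has size $\kappa$. Suppose $U\Vdash\breve H\in[\kappa]^\kappa$. Choose distinct ordinals $\gamma_\alpha$ and conditions $U_\alpha\subseteq U$ with $U_\alpha\Vdash\gamma_\alpha\in\breve H$, for $\alpha<\kappa$. Let $\langle\alpha_n;\ n\in\omega\rangle$ and the scheme $O\in\cB_\lambda$ be given by 5.1, and put $t(n):=\gamma_{\alpha_n}$.

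Then $O_\emptyset=U_{\alpha_0}$ and $O_{\{n\}}\subseteq U_{\alpha_n}$. By $(**)$, the condition $U_{\alpha_0}$ forces that there is $F\in\cF$ with $U_{\alpha_n}\in\breve G$ for all $n\in F$. So it forces $t^{-1}[\breve H]\in\cF$. \eop

\medskip
Theorem 2.1 now follows from 4.4, 4.5, 4.6 and 5.2. Together with \S\S 1--2, this completes the proofs of Theorems B and A.

\section*{\S 6. Questions}

In all our models the continuum is the successor of a regular cardinal. The restriction comes from the chain condition in 3.1.
\begin{itemize}
\item[(1)] \textit{Can there be no Gross spaces over finite or countable fields when $2^\omega=\omega_{\omega+1}$, or when $2^\omega$ is a limit cardinal?}
\end{itemize}
The proof treats all fields alike, which leaves the following open.
\begin{itemize}
\item[(2)] \textit{If there is a Gross space over one countably infinite field, is there one over every countably infinite field?}
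\end{itemize}

\section*{References}

\begin{itemize}
\item[{[BSp]}] \textsc{J. Baumgartner and O. Spinas}, \textit{Independence and consistency proofs in quadratic form theory}, Journal of Symbolic Logic, vol. 56 (1991), pp. 1195--1211.
\item[{[BG]}] \textsc{W. Baur and H. Gross}, \textit{Strange inner product spaces}, Commentarii Mathematici Helvetici, vol. 52 (1977), pp. 491--495.
\item[{[Br 1]}] \textsc{J. Brendle}, \textit{Evasion and prediction --- the Specker phenomenon and Gross spaces}, Forum Mathematicum, vol. 7 (1995), pp. 513--541. Numbering refers to arXiv:math/9309204.
\item[{[Br 2]}] \textsc{J. Brendle}, \textit{Cardinal invariants of the continuum and combinatorics on uncountable cardinals}, Annals of Pure and Applied Logic, vol. 144 (2006), pp. 43--72.
\item[{[BrSh]}] \textsc{J. Brendle and S. Shelah}, \textit{Evasion and prediction II}, Journal of the London Mathematical Society, vol. 53 (1996), pp. 19--27; arXiv:math/9407207.
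\item[{[Ca]}] \textsc{R. M. Canjar}, \textit{Mathias forcing which does not add dominating reals}, Proceedings of the American Mathematical Society, vol. 104 (1988), pp. 1239--1248.
\item[{[En]}] \textsc{R. Engelking}, \textit{General topology}, Heldermann, Berlin, 1989.
\item[{[FSS]}] \textsc{S. Fuchino, S. Shelah and L. Soukup}, \textit{Sticks and clubs}, Annals of Pure and Applied Logic, vol. 90 (1997), pp. 57--77; arXiv:math/9804153.
\item[{[HM]}] \textsc{M. Hru\v s\'ak and H. Minami}, \textit{Mathias--Prikry and Laver--Prikry type forcing}, Annals of Pure and Applied Logic, vol. 165 (2014), pp. 880--894.
\item[{[Ku]}] \textsc{K. Kunen}, \textit{Set theory}, North-Holland, Amsterdam, 1980.
\item[{[Ro]}] \textsc{J. Roitman}, \textit{Adding a random or a Cohen real: topological consequences and the effect on Martin's axiom}, Fundamenta Mathematicae, vol. 103 (1979), pp. 47--60.
\item[{[ShSp]}] \textsc{S. Shelah and O. Spinas}, \textit{Gross spaces}, Transactions of the American Mathematical Society, vol. 348 (1996), pp. 4257--4277. Numbering refers to the preprint arXiv:math/9510215.
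\end{itemize}

\end{document}
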